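\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\bf F}}
\newcommand{\qp}{{\bf Q}_p}
\newcommand{\zp}{{\bf Z}_p}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma2}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Minimal generators of local unit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L/K$ be a finite abelian extension of $p$-adic fields with cyclic wild inertia group. We construct minimal sets of Galois module generators for all groups $U_i$ in the unit filtration of $L$, and we count them in terms of the ramification of $L/K$. For $K=\qp$, we treat every abelian $L$ and every prime $p$, and we list the levels of the filtration at which the generators lie. This sharpens and extends a theorem of Sharifi.
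\end{abstract}

\section{Introduction}

Fix a prime $p$, a finite extension $K$ of $\qp$, and a finite abelian extension $L$ of $K$ with Galois group $G$. For $i\ge1$, let $U_i$ be the group of units of $L$ congruent to $1$ modulo the $i$th power of the maximal ideal. Our aim is to find minimal generating sets of the $U_i$ over $\zp[G]$.

We work one eigenspace at a time. Write
$$G=\Delta\times S,$$
where $S$ is the Sylow $p$-subgroup. A $p$-adic character $\chi$ of $\Delta$, taken up to conjugacy, cuts out a summand $U_i^\chi$ of $U_i$, which is a module over the local ring $\zp[\chi][S]$. Its minimal generating sets all have the same cardinality $d(i,\chi)$, and $U_i$ itself requires $\max_\chi d(i,\chi)$ generators. If $L$ contains a primitive $p$th root of unity $\zeta$, we let $\omega$ be the character by which $\Delta$ acts on it. Throughout, a statement in square brackets has value $1$ if it is true and $0$ if not.

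The modules $L^\times$ and $U_1$ were studied for cyclic $p$-extensions by Borevich and Gerlovin \cite{B,BG}, and for abelian extensions of $\qp$ by Greither \cite{G}. The closest work on the whole filtration is that of Sharifi \cite[Section 4.3]{Sh}. For odd $p$, $K=\qp$, and $L$ generated by the $p^{n+1}$th roots of unity over an unramified extension, he gives at most $n+2$ explicit generators of each eigenspace of $U_i$. He shows that at most one of them can be omitted, and that none can in certain ranges of $i$.

Our main results, Theorems \ref{gens} and \ref{count}, allow any $p$ and any $K$, assuming only that the wild inertia group $P$ is cyclic. Let $|P|=p^n$, let $b_0<\dots<b_{n-1}$ be the lower ramification jumps of $P$, and set $b_{-1}=0$. We construct a minimal generating set of $U_i^\chi$ and prove that
\begin{equation}\label{formula}
\begin{split}
d(i,\chi)=[K:\qp]&+\sum_\mu m_\chi(\mu)+[\chi=1\text{ and }i\le b_{n-1}]\\
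&+[\zeta\in N_{L/L^S}L^\times,\ \chi=\omega,\text{ and }i\le c].
\end{split}
\end{equation}
The sum runs over the positive integers $\mu$ such that $j=\ord_p\mu$ is less than $n$ and
$$\max(\mu,\ \mu/p+b_{j-1})<i\le\mu+b_j.$$
Here $m_\chi(\mu)$ is a multiplicity read off from the tame character, and $c$ is the function of the ramification jumps given in \eqref{cdef}. The last term is $0$ if $\zeta\notin L$. Theorem \ref{galois} gives a version for nonabelian extensions.

In Section \ref{abs}, we treat all abelian extensions of $\qp$, including those for $p=2$ with noncyclic inertia. For the fields considered by Sharifi, we may suppose that $\chi$ restricts to $\omega^i$ on inertia. Then $U_i^\chi$ is minimally generated by any sufficiently general elements of the levels $t\equiv i\bmod p-1$ for which
$$i\le t<\min(pi,\ i+p^n(p-1))\quad\text{and}\quad t+1-p^{\ord_p(t+1)+1}<i,$$
together with one more element in two exceptional cases. This gives $d(i,\chi)$ for all $i$, and for $n\ge1$ it lowers the bound $n+2$ to the sharp bound $n+1$.

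Our starting point is Sen's method \cite{Sen} of expanding elements in terms of products of conjugates of a prime element. For $i$ large enough that the logarithm identifies $U_i$ with an ideal, the count is essentially his additive calculation. For smaller $i$, there are two further tasks. In Section \ref{coinv}, we determine how the $p$th power map interacts with Sen's expansion. In Section \ref{roots}, we determine when roots of unity force an additional generator. We do not treat noncyclic wild inertia for $K\ne\qp$.

\section{Preliminaries}

From here through Section \ref{roots}, $L/E$ is any totally ramified cyclic extension of $p$-adic fields of degree $p^n$, with $n\ge0$. Let $\sigma$ generate its Galois group, let $N$ be its norm map, and let $\pi$ be a prime element of $L$. Valuations are normalized, and $e=v_L(p)$. The \emph{level} of $w\in U_1$ is $\ell(w)=v_L(w-1)$. We set $\gr^s=U_s/U_{s+1}$, and we call the image of $w$ in $\gr^{\ell(w)}$ its leading term. We have
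\begin{equation}\label{power}
\ell(w^p)\ge\min(p\ell(w),\ \ell(w)+e),
\end{equation}
with equality unless $\ell(w)=e/(p-1)$ and the leading term of $w$ is that of a $p$th root of unity.

We recall some facts from \cite[Chapters IV, V, XV]{Se}. Let $b_0<\dots<b_{n-1}$ and $u_0<\dots<u_{n-1}$ be the lower and upper jumps of $L/E$, and set $b_{-1}=u_{-1}=0$. These are integers, $b_j$ is the level of $\pi^{\sigma^{p^j}-1}$, and
\begin{equation}\label{jumps}
b_j-b_{j-1}=p^j(u_j-u_{j-1}),\qquad b_j\le e/(p-1).
\end{equation}
Let $\psi$ be the Herbrand function, so that $\psi(u_j)=b_j$. For integers $a\ge1$, we have
\begin{equation}\label{norm}
NU_{\psi(a)}=U_a(E)\cap NL^\times,\qquad NU_{\psi(a)+1}\subseteq U_{a+1}(E).
\end{equation}
The induced map $\gr^{\psi(a)}\to U_a(E)/U_{a+1}(E)$ is bijective unless $\psi(a)$ is some $b_j$, in which case its kernel is generated by $\pi^{\sigma^{p^j}-1}$. The reciprocity map takes $U_a(E)$ onto the $a$th upper ramification group.

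For $0\le j\le n$, set
$$N_j=1+\sigma+\dots+\sigma^{p^j-1},\qquad \Pi_j=\pi^{N_j}.$$
Then $\Pi_j$ has valuation $p^j$, and $\Pi_n\in E$. A \emph{label} is a pair $(\mu,j)$ with $0\le j<n$, where either $\mu=0$ or $\mu$ is a positive integer with $\ord_p\mu=j$. We call $\mu$ its \emph{index}, $j$ its \emph{type}, and $\mu+b_j$ its \emph{weight}. The \emph{Sen elements} with this label are
$$\Pi_j^a\ \ (a\in\Z,\ p\nmid a)\quad\text{if }\mu=0,\qquad\qquad 1+\xi\Pi_j^{\mu/p^j}\quad\text{if }\mu>0,$$
where $\xi\in E$ is a root of unity of order prime to $p$.

Any $x\in L^\times$ can be expanded as follows. Divide by a Sen element of index $0$ or a power of $\Pi_n$ to obtain a unit, and by a root of unity to obtain a principal unit. Then remove leading terms one at a time, using a Sen element at levels not divisible by $p^n$ and an element $1+\xi\Pi_n^a$ at the others. This writes $x$ as a convergent product of an element of $E^\times$ and Sen elements of distinct indices, which we call the \emph{components} of $x$. The components of an element of $U_m$ have index at least $m$.

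The following is a multiplicative form of the basic observation of \cite{Sen}.

\begin{lemma2}\label{sen}
\begin{enumerate}
\item[a.] If $y$ is a Sen element with label $(\mu,j)$, then $y^{\sigma-1}$ has level $\mu+b_j$. The leading terms so obtained are all nonzero elements of $\gr^{\mu+b_j}$ if $\mu>0$, and the nonzero elements of a subgroup of order $p$ if $\mu=0$.
\item[b.] Distinct labels have distinct weights. For $x\in L^\times$, the level of $x^{\sigma-1}$ is the least weight of a component of $x$.
\item[c.] We have $b_{j+1}\ge pb_j$ for $0\le j<n-1$.
\end{enumerate}
\end{lemma2}

\begin{proof}
We have $\Pi_j^{\sigma-1}=\pi^{\sigma^{p^j}-1}$. For $y=1+\xi\Pi_j^a$ and $\tau\in\Gal(L/E)$, we have
\begin{equation}\label{move}
y^{\tau-1}=1+y^{-1}\xi\Pi_j^a\bigl(\Pi_j^{a(\tau-1)}-1\bigr).
\end{equation}
These identities give part a. If $\mu+b_j=\mu'+b_{j'}$ with $j<j'$, then \eqref{jumps} makes $\mu$ a positive multiple of $p^{j+1}$, which is impossible. Part b follows. Finally, $\Pi_j^p$ has a component of weight $b_{j+1}$, while $(\Pi_j^p)^{\sigma-1}$ has level at least $pb_j$ by \eqref{power} and \eqref{jumps}.
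\end{proof}

\section{Cyclic wild inertia}

\subsection{Structure of the coinvariants}\label{coinv}

Fix $i\ge1$, and set
$$Q=Q_i=U_i/U_i^{\sigma-1},\qquad H=\ker(N\colon Q\to NU_i).$$
We write these groups additively. We filter $Q$ by the images of the $U_s$, and we give its subgroups and quotients the induced filtrations. The \emph{depth} of an element of $U_i$ is the level of its image in this filtration. Let $\Sigma$ be the finite set of labels $(\mu,j)$ with
$$\mu<i\le\mu+b_j.$$

\begin{lemma}\label{graded}
Let $s\ge i$.
\begin{enumerate}
\item[a.] If $s$ is the weight of a label of index at least $i$, then $\gr^sQ=0$. Otherwise, $\gr^sQ=\gr^s$.
\item[b.] The group $\gr^sH$ is nonzero if and only if $s$ is the weight of a label in $\Sigma$. Its nonzero elements are then the leading terms in Lemma \ref{sen}a.
\item[c.] If $x^{\sigma-1}\in U_i$, then its depth is the least weight of a component of $x$ of index less than $i$, and is infinite if there is none.
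\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{sen}, the leading terms of elements of $U_i^{\sigma-1}$ are exactly those of the $y^{\sigma-1}$ for Sen elements $y$ of index at least $i$. This gives part a, and part c follows as the weights are distinct. By Hilbert's Theorem 90, the elements of $U_i$ of norm $1$ are the $x^{\sigma-1}$ for which all components of $x$ have weight at least $i$. This gives part b.
\end{proof}

For $j<n-1$, we call $(p\mu,j+1)$ the successor of $(\mu,j)$. This partitions $\Sigma$ into chains. A label in $\Sigma$ is \emph{initial} if it begins its chain and \emph{final} if it ends it. Explicitly, $(\mu,j)\in\Sigma$ is initial if and only if $\mu/p+b_{j-1}<i$, and final if and only if $j=n-1$ or $p\mu\ge i$. The labels of index $0$ form a single chain if $i\le b_{n-1}$, and none lies in $\Sigma$ otherwise.

\begin{proposition}\label{chains}
Let $s$ be the weight of a label in $\Sigma$. Then $\gr^s(pH)$ is zero if the label is initial and is $\gr^sH$ if not. The group $\gr^s(H[p])$ is $\gr^sH$ if the label is final and is zero if not. For a Sen element $y$ with final label, $y^{\sigma-1}$ is killed by $p$ in $H$.
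\end{proposition}

\begin{proof}
Let $y$ have label $(\mu,j)\in\Sigma$ of weight $s$. By \eqref{power} and \eqref{jumps}, the level of $(y^p)^{\sigma-1}$ is at least $\min(ps,s+e)\ge s+b_j$. Hence every component of $y^p$ of type at most $j$ has index at least $s\ge i$. If $j=n-1$, this shows that $(y^p)^{\sigma-1}$ is trivial in $H$. If $p\mu\ge i$, the same holds because $\mu+e\ge s\ge i$ forces $y^p\in U_i$.

Suppose that the label is not final. Then the first component of $y^p$ has label $(p\mu,j+1)$. For $\mu=0$ this is seen from the valuation, and for $\mu>0$ it holds because $p\mu<i\le\mu+e$. Moreover, every Sen element with this label arises as $y$ varies. The other components of $y^p$ of index less than $i$ have larger index and type at least $j+1$, hence larger weight. By Lemma \ref{graded}, $pH$ thus has the full graded piece of $H$ at the weight of $(p\mu,j+1)$.

So $H[p]$ has the full graded piece at each final label, and $pH$ has it at each noninitial label. The graded pieces along a chain have equal orders, so the resulting lower bounds on $|H[p]|$ and $|pH|$ have product $|H|$. Both bounds are therefore equalities.
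\end{proof}

\subsection{Roots of unity}\label{roots}

The definition of $H$ gives an exact sequence
\begin{equation}\label{snake}
0\to H[p]\to Q[p]\to(NU_i)[p]\xrightarrow{\ \partial\ }H/pH\to Q/pQ\to NU_i/(NU_i)^p\to0.
\end{equation}
In this subsection, we compute $\partial$. We may suppose that $E$ contains a primitive $p$th root of unity $\zeta$ and that $\zeta\in NL^\times$. The level of $\zeta$ in $E$ is $\epsilon=v_E(p)/(p-1)$. Set $t=\psi(\epsilon)$. By \eqref{norm}, we have $\zeta\in NU_i$ if and only if $i\le t$, and we may fix $z$ of level $t$ with $Nz=\zeta$. For $i\le t$, the element $\partial(\zeta)$ is the class of $z^p$.

Let $k$ be the number of $j$ with $0\le j<n$ and $u_j<\epsilon$. Then $b_{k-1}<t$, and $t\le b_k$ if $k<n$. Define
\begin{equation}\label{cdef}
c=\begin{cases}t&\text{if }k=n,\\ \min\bigl(t,\ \max(\nu,\ \nu/p+b_{k-1})\bigr)&\text{if }k<n,\end{cases}
\qquad\text{where }\nu=p^k(p\epsilon-u_k).
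\end{equation}

We first require an estimate for the partial norms $N_j$. For $0\le j<n$, set
$$D_j=p^ju_j-b_j=p^ju_{j-1}-b_{j-1},\qquad \beta_j=b_j-pD_j.$$
The $D_j$ are nondecreasing, $D_0=0$, and \eqref{jumps} yields
\begin{equation}\label{beta}
\beta_j-\beta_{j-1}=p^j(u_j-pu_{j-1})\qquad(j\ge1).
\end{equation}

\begin{lemma}\label{partial}
Suppose that $\beta_j>0$, and let $w\in U_1$ have level $s>b_{j-1}$. Then $\ell(w^{N_j})\ge s+D_j$, with equality if $s\equiv b_j\bmod p^j$.
\end{lemma}

\begin{proof}
Let $M$ be the subextension of degree $p^j$ over $E$. The first jump of $L/M$ is $b_j$. By \cite[Proposition 2.2.1]{W}, for integral $\alpha,\alpha'\in L$, we have
$$v_M\bigl(N_{L/M}(\alpha+\alpha')-N_{L/M}\alpha-N_{L/M}\alpha'\bigr)\ge(p-1)b_j/p>D_j.$$
So $N_{L/M}$ induces a ring homomorphism $\mathcal O_L\to\mathcal O_M/\mathfrak m_M^{D_j+1}$. It also commutes with $\sigma$ and preserves valuations.

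Write $w=1+y$ and $\bar y=N_{L/M}y$. The element $R=(w^{N_j}-1)/y$ is a polynomial with integer coefficients in $y$ and the units $\sigma^h(y)/y$. Therefore
$$N_{L/M}R\equiv\bigl(N_{M/E}(1+\bar y)-1\bigr)/\bar y\bmod\mathfrak m_M^{D_j+1}.$$
Beyond the last jump of $M/E$, its Herbrand function is $a\mapsto p^ja-D_j$. By the facts on norms recalled above, the right side has valuation at least $D_j$, with equality if $p^j\mid s+D_j$. The same then holds for $R$.
\end{proof}

\begin{proposition}\label{threshold}
For $i\le t$, we have $\partial(\zeta)=0$ if and only if $i\le c$. If $c<i\le t$, then $(\nu,k)$ is an initial label in $\Sigma$, and $z^p$ has depth $\nu+b_k$.
\end{proposition}

\begin{proof}
Write $z^p=x^{\sigma-1}$. Since $t\le p^n\epsilon=e/(p-1)$, all components of $x$ have weight at least $pt$. Those of type less than $k$ therefore have index at least $pt-b_{k-1}>t\ge i$. If $k=n$, Lemma \ref{graded}c finishes the proof, so suppose that $k<n$.

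For $1\le j\le k$, we have $u_{j-1}<\epsilon$, so $p$th powers carry $U_{u_{j-1}}(E)$ into $U_{pu_{j-1}}(E)$. Applying the reciprocity map gives $u_j\ge pu_{j-1}$. By \eqref{beta}, we obtain $0<\beta_0\le\dots\le\beta_k$.

Let $s_j$ be the least weight of a component of $x$ of type at least $j$. We claim that
\begin{equation}\label{claim}
s_j\ge pt+(p-1)D_j\qquad(0\le j\le k),
\end{equation}
and that equality holds for $j=k$ if $k=0$ or $u_k>pu_{k-1}$. We use induction on $j$ and the identity
$$(z^{N_j})^p=\prod_y y^{\sigma^{p^j}-1},$$
where $y$ runs over the components of $x$. Note that $t+D_j\le t+D_k=p^k\epsilon<e/(p-1)$. By Lemma \ref{partial}, the left side has level at least $p(t+D_j)$, with equality if $j=k$.

A component of type at least $j$ has weight $s\ge b_j$ with $s\equiv b_j\bmod p^j$. By Lemma \ref{partial}, its factor $(y^{\sigma-1})^{N_j}$ has level exactly $s+D_j$. The product of these factors thus has level $s_j+D_j$.

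Now let $y$ be a component with label $(\mu,h)$, where $h<j$, so that $\mu>0$. The element $\Pi_h^{\sigma^{p^j}-1}=(\pi^{\sigma^{p^j}-1})^{N_h}$ has level at least $b_j+D_h$ by Lemma \ref{partial}. By \eqref{move} and the inductive hypothesis $\mu+b_h\ge pt+(p-1)D_h$, we have
$$\ell\bigl(y^{\sigma^{p^j}-1}\bigr)\ge\mu+b_j+D_h\ge p(t+D_j)+\beta_j-\beta_h.$$
This is at least $p(t+D_j)$, and is larger if $j=k$ and $u_k>pu_{k-1}$. Comparing the two sides proves the claim. For $j=k$, the bound in \eqref{claim} is $p^{k+1}\epsilon-D_k=\nu+b_k$.

Suppose that $i\le c$. By the claim and Lemma \ref{graded}c, the depth of $z^p$ is at least $\nu+b_k$. Consider a label $(\mu,j)\in\Sigma$ of at least this weight. We cannot have $j<k$, as then $\mu+b_j<2t\le\nu+b_k$. If $j>k$, the label is not initial, as $b_{j-1}\ge t\ge i$. If $j=k$, then $\nu\le\mu<i\le c$, so $\mu/p+b_{k-1}\ge i$, and again it is not initial. Proposition \ref{chains} now shows that $z^p$ lies in $pH$.

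Suppose that $c<i\le t$, so that $\nu<i$ and $\nu/p+b_{k-1}<i$. If we had $k\ge1$ and $u_k=pu_{k-1}$, then $\nu/p+b_{k-1}$ would equal $t$. Hence equality holds in \eqref{claim} for $j=k$. Since $s_k=\nu+b_k<2b_k$, Lemma \ref{sen}c shows that the component of weight $s_k$ has type $k$, and so index $\nu$. Its label is initial in $\Sigma$, and $z^p$ has depth $\nu+b_k$. By Proposition \ref{chains}, $z^p$ does not lie in $pH$.
\end{proof}

\subsection{Generating sets}

We return to the abelian extension $L/K$ of the introduction. When $P$ is cyclic, we apply the above with $E=L^P$. The following standard lemma removes the unramified part of $S$.

\begin{lemma}\label{descent}
Let $L/K$ be any finite abelian extension.
\begin{enumerate}
\item[a.] Suppose that $L'/K$ is abelian and $L'/L$ is unramified of $p$-power degree. Elements of $U_i(L')^\chi$ form a minimal generating set if and only if their norms to $L$ do so for $U_i^\chi$. These norm maps are surjective, and the same statements hold for the $(\gr^s)^\chi$.
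\item[b.] There are abelian extensions $L'$ and $L''$ of $K$ such that $L'/L$ and $L'/L''$ are unramified of $p$-power degree and $L''/K$ satisfies $S=P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The groups $U_i(L')$ and their graded pieces are cohomologically trivial for $\Gal(L'/L)$. The norm therefore identifies their coinvariants with the corresponding groups for $L$, and Nakayama's lemma gives part a.

For part b, let $L'$ be the compositum of $L$ with the unramified extension of $K$ of degree $|S|$. The Sylow $p$-subgroup of $\Gal(L'/K)$ is killed by $|S|$, and its quotient by $P$ is cyclic of order $|S|$. So $P$ has a complement in it, and we take $L''$ to be the fixed field of a complement.
\end{proof}

Thus, to obtain a minimal generating set for $L$, we lift one for $L''$ to $L'$ and take norms to $L$. Passing from $L$ to $L''$ does not change $\Delta$, the ramification filtration on inertia, the field $L^S$, or the set of units of $L^S$ that are norms.

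Let $\theta$ be the character $g\mapsto g(\pi)/\pi$ of the inertia subgroup $\Delta_0$ of $\Delta$. It takes values in the residue field $\kappa$ of $K$. Let $m_\chi(s)$ be the number of embeddings $\tau\colon\kappa\to\overline\F_p$ such that $\tau\circ\theta^s$ is the reduction of $\chi|_{\Delta_0}$. If $S=P$, then
$$\gr^s\otimes_{\F_p}\overline\F_p\cong\bigoplus_\tau\operatorname{Ind}_{\Delta_0}^\Delta(\tau\circ\theta^s),$$
so $m_\chi(s)$ is the dimension of $(\gr^s)^\chi$ over the residue field $\F_\chi$ of $\zp[\chi]$. Since $G$ is abelian, it fixes the leading term of $\pi^{\sigma^{p^j}-1}$. It follows that $\theta^{b_j}=1$ and $m_\chi(\mu+b_j)=m_\chi(\mu)$.

The group $NU_i$ is an open subgroup of $U_1(E)$, determined by \eqref{norm}. If $S=P$, then $(NU_i)^\chi$ has rank $[K:\qp]$ over $\zp[\chi]$, by the logarithm and the normal basis theorem.

\begin{theorem}\label{gens}
Suppose that $S=P$ is cyclic. Choose the following elements of $U_i^\chi$.
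\begin{enumerate}
\item[(1)] Choose $[K:\qp]$ elements whose norms form a $\zp[\chi]$-basis of $(NU_i)^\chi$ modulo torsion. If the torsion subgroup is nontrivial, choose one more element whose norm generates it.
\item[(2)] For each initial label $(\mu,j)\in\Sigma$, choose $\chi$-projections of elements $y^{\sigma-1}$, for Sen elements $y$ with this label, whose leading terms form an $\F_\chi$-basis of $(\gr^{\mu+b_j}H)^\chi$. There are $m_\chi(\mu)$ of these if $\mu>0$, and $[\chi=1]$ if $\mu=0$.
\end{enumerate}
These elements generate $U_i^\chi$. They form a minimal generating set unless $\zeta\in NL^\times$, $\chi=\omega$, and $c<i\le t$. In that case, choose the basis for the label $(\nu,k)$ to contain the leading term of $z^p$ in $H$. Omitting the corresponding element leaves a minimal generating set.
\end{theorem}

\begin{proof}
By Nakayama's lemma, a minimal generating set is a lift of an $\F_\chi$-basis of $(Q/pQ)^\chi$. We take $\chi$-eigenspaces in \eqref{snake}. The elements (1) map to a basis of the last term. By Lemma \ref{graded} and Proposition \ref{chains}, the elements (2) give a basis of $(H/pH)^\chi$. By Proposition \ref{threshold}, the map $\partial$ vanishes on the $\chi$-eigenspace outside of the stated case. In that case, its image is the line spanned by $z^p$, which has depth $\nu+b_k$.
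\end{proof}

\begin{theorem}\label{count}
Formula \eqref{formula} holds for every finite abelian extension $L/K$ with cyclic wild inertia, every $i\ge1$, and every $\chi$.
\end{theorem}

\begin{proof}
Both sides are unchanged on replacing $L$ by $L''$, so we may count the elements in Theorem \ref{gens}. The initial labels give the second and third terms of \eqref{formula}. The torsion subgroup of $(NU_i)^\chi$ is nontrivial exactly when $\zeta\in NL^\times$, $\chi=\omega$, and $i\le t$. Its contribution is cancelled by the omitted element exactly when $i>c$.
\end{proof}

We end the section by allowing $G$ to be nonabelian. Generating $U_i$ over $\zp[G]$ is equivalent to generating $Q/pQ$ over $\F_p[G/P]$, so it is the latter module that we describe.

\begin{theorem}\label{galois}
Let $L/K$ be any finite Galois extension with group $G$ and cyclic wild inertia group $P$. Set $E=L^P$ and $\bar G=G/P$. As $\F_p[\bar G]$-modules, we have
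$$Q/pQ\cong\F_p[\bar G]^{[K:\qp]}\oplus\bigoplus_{(\mu,j)}\gr^{\mu+b_j}\oplus\,Y_i,$$
where $(\mu,j)$ runs over the final labels in $\Sigma$ with $\mu>0$, and $Y_i$ is the image of $Q_i[p]$ in $Q_1$. The module $Y_i$ is an extension of $Y''$ by $Y'$, where $Y'=P[p]$ if $i\le b_{n-1}$, where $Y''=\langle\zeta\rangle$ if $\zeta\in NL^\times$ and $i\le c$, and where each is trivial otherwise.
\end{theorem}

\begin{proof}
A Sylow $p$-subgroup of $\bar G$ acts faithfully on the residue field of $L$ and semilinearly on $\gr^s$. Hence each $\gr^s$ is projective over $\F_p[\bar G]$. By Lemma \ref{graded}a, $Q$ is cohomologically trivial, so it has a resolution $0\to M_1\to M_0\to Q\to0$ by finitely generated projective $\zp[\bar G]$-modules \cite[Chapter IX]{Se}. Such modules are determined by their characters, and $Q\otimes\qp\cong E$. Therefore $M_0\cong M_1\oplus\zp[\bar G]^{[K:\qp]}$. Reduction modulo $p$ gives an exact sequence
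$$0\to Q[p]\to M_1/pM_1\to M_0/pM_0\to Q/pQ\to0.$$

The group $\bar G$ has a normal subgroup of order prime to $p$ whose quotient $C$ is a cyclic $p$-group. Tensoring $0\to\F_p\to\F_p[C]\to\F_p[C]\to\F_p\to0$ with $Q/pQ$ gives a second exact sequence, with equal projective middle terms and with $Q/pQ$ at both ends. Schanuel's lemma and the Krull--Schmidt theorem yield
$$Q/pQ\cong Q[p]\oplus\F_p[\bar G]^{[K:\qp]}.$$

Let $R$ be the kernel of $Q[p]\to Q_1$. It lies in $H[p]$. By Proposition \ref{chains} and Lemma \ref{graded}a for $i=1$, its graded pieces are the $\gr^{\mu+b_j}$ in the statement. These are projective, hence injective, so $R$ is their direct sum and is a summand of $Q[p]$. The quotient $H[p]/R$ comes from the label $(0,n-1)$, and $\tau\mapsto\pi^{\tau-1}$ identifies $Y'$ with it. Finally, $Q[p]/H[p]\cong\ker\partial=Y''$ by Proposition \ref{threshold}.
\end{proof}

The extension defining $Y_i$ splits if $p\nmid|\bar G|$. In general, whenever both $Y'$ and $Y''$ are nontrivial, we have $Y_i=Y_1$. So for nonabelian $G$, the only datum that we leave undetermined is one extension class, which is independent of $i$.

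\section{Abelian extensions of $\qp$}\label{abs}

Let $K=\qp$. We say that an element of $U_t^\chi$ is \emph{primitive of level $t$} if its image generates the $\zp[G]$-module $(\gr^t)^\chi$, assumed nonzero. For instance, suppose that $L$ is generated over an unramified extension of $\qp$ by a $p$-power root of unity $\eta\neq1$. Then we may take the $\chi$-projection of $1+\xi(1-\eta)^t$, where $\xi$ is the Teichm\"uller lift of a normal basis generator of the residue field.

By Lemma \ref{descent}, we may and do assume that $S=P$ in the proofs. The spaces $(\gr^t)^\chi$ then have dimension at most $1$. When $P$ is cyclic, primitive elements with levels running over a set $T$ form a minimal generating set provided that
\begin{equation}\label{crit}
|T|=d(i,\chi)\qquad\text{and}\qquad\gr^t(Q/pQ)^\chi=0\ \text{ for all }t\notin T.
\end{equation}
Call $t\ge1$ \emph{free} if it is not the weight of a label of positive index. By Lemma \ref{graded} and Proposition \ref{chains}, the vanishing in \eqref{crit} holds for every nonfree $t$ that is not the weight of an initial label.

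\subsection{Odd primes}

Let $p$ be odd. If $L(\zeta)/L$ has ramification index $e'$, then $U_i(L)^\chi=U_{e'i}(L(\zeta))^\chi$. So there is no loss in supposing that $\zeta\in L$. The inertia group is then $(\Z/p^{n+1}\Z)^\times$, and
$$e=p^n(p-1),\qquad u_j=(j+1)(p-1),\qquad b_j=p^{j+1}-1.$$
Let $\chi$ restrict to $\omega^r$ on $\Delta_0$, with $1\le r\le p-1$. All congruences in this subsection are modulo $p-1$. We have $m_\chi(t)=[t\equiv r]$, so we may suppose that $i\equiv r$.

\begin{theorem}\label{odd}
Let $T$ consist of the integers $t\equiv r$ such that
\begin{equation}\label{Todd}
i\le t<\min(pi,\ i+e)\qquad\text{and}\qquad t+1-p^{\ord_p(t+1)+1}<i,
\end{equation}
together with $p^{n+1}-1$ if $\chi=1$ and $i<p^n$, and with $\min(2p-1,e+1)$ if $\chi=\omega$ and $i=1$. Any choice of one primitive element of each level in $T$ is a minimal generating set of $U_i^\chi$.
\end{theorem}

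\begin{proof}
The weight $t$ of a label $(\mu,j)$ with $\mu>0$ satisfies $t+1=\mu+p^{j+1}$, so $\ord_p(t+1)=j$. For such $t\ge i$, the second condition in \eqref{Todd} says that $\mu<i$, and it implies that $t<i+e$. Given this, $t<pi$ holds exactly when the label is initial. Indeed, both are automatic if $j=0$, and $\mu/p+b_{j-1}=(t+1)/p-1$ if $j\ge1$.

The free integers $t$ are those for which $t+1$ is a multiple of $p^n$ or has the form $p^jh$ with $1\le h<p$. They are exactly the $\psi(a)$ for $a\ge1$, and $\psi(a)\equiv a$. If $t=\psi(a)$ and $t'=\psi(a+p-1)$, then
$$t'+1=\min(p(t+1),\ t+1+e).$$
Hence the only free $t\equiv r$ satisfying \eqref{Todd} is the least one that is at least $i$.

The reciprocity image of $\zeta$ in $\Gal(L/E)$ is that of $N_{E/\qp}\zeta=1$ in $G$, so $\zeta$ is a norm. We have $\epsilon=1$, and \eqref{cdef} gives $c=1$. Theorem \ref{count} now shows that $|T|=d(i,\chi)$.

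It remains to verify the vanishing in \eqref{crit} at $t'=\psi(a+p-1)$ when $t=\psi(a)\ge i$, $t\equiv r$, and $t'\notin T$. If $\chi=1$ and $t=b_j$, then $j<n-1$, since $t'\notin T$. In this case, $t'$ is the weight of the noninitial label $(0,j+1)$, and Proposition \ref{chains} applies.

Otherwise, take $w\in U_i^\chi$ of level $t$. Its norm has level $a$ in $E$. As $t'\notin T$, we do not have both $a=1$ and $\chi=\omega$, so $Nw^p$ has level $a+p-1$. By \eqref{norm}, the depth of $w^p$ is at most $t'$. If $t\ge p^n$, then $\ell(w^p)\ge t+e=t'$. If $t<p^n$, then $\ell(w^p)=pt$ is the weight of the label $(pt-p+1,0)$, whose index is at least $i$. By Lemma \ref{graded}a, the depth of $w^p$ is then at least $pt+p-1=t'$. In both cases the depth is exactly $t'$, as required.
\end{proof}

\begin{corollary}\label{oddcount}
We have $d(1,\chi)=1+[\chi=\omega]$. If $p^m<i\le p^{m+1}$ with $0\le m<n$, then
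$$d(i,\chi)=m+1+[i>(r+1)p^m]-[r=1\text{ and }i<p^m+p^{m-1}]+[\chi=1].$$
If $i>p^n$, then
$$d(i,\chi)=n+1-\bigl[\lceil i/p^n\rceil\equiv r+1\bigr].$$
In particular, for $n\ge1$, the largest value of $d(i,\chi)$ is $n+1$.
\end{corollary}

\begin{proof}
The case $i=1$ is immediate. For $i>1$, set $q_j=\lceil i/p^j\rceil-1$, and set $m=n$ if $i>p^n$. Let $a\equiv r$ be positive and prime to $p$, and let $j<n$. The label $(p^ja,j)$ lies in $\Sigma$ if and only if $p^ja<i<p^j(a+p)$. As $p^j(a+p)\not\equiv i$, this is equivalent to $q_j-p<a\le q_j$.

For $j<m$, this range consists of $p$ positive integers, and the multiple of $p$ among them is $pq_{j+1}$. So there are $1+[q_j\equiv r]-[q_{j+1}\equiv r]$ such labels of type $j$. Since $q_0\not\equiv r$, these numbers sum to $m-[q_m\equiv r]$. If $m<n$, there are also $[q_m\ge r]$ labels of type $m$ and none of larger type, for a total of $m+[q_m>r]$.

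The successor of $(p^ja,j)\in\Sigma$ lies in $\Sigma$ exactly when $j+1<n$ and $p^{j+1}a<i$. This forces $a=1$. So one of the labels counted is noninitial if $r=1$, $m<n$, and $i<p^m+p^{m-1}$, and none is otherwise. Now apply \eqref{formula}.
\end{proof}

\begin{example}
Take $p=5$, $n=5$, $r=3$, and $i=11899$, the value of $i$ in an example of \cite[Section 3.3]{Sh}. The generating set of \cite{Sh} has six elements. We find that $d(i,\chi)=5$ and
$$T=\{11899,\ 11919,\ 11999,\ 12499,\ 14999\}.$$
\end{example}

\subsection{The prime $2$}

Let $p=2$, so that $\omega=1$ and $m_\chi(t)=1$ for all $t$. The inertia group is a quotient $\Z_2^\times/X$, and there are two cases. If $X\not\subseteq1+4\Z_2$, we say that $L$ is of the \emph{first kind}. The inertia group is then generated by $5$, say of order $e=2^n$. Otherwise, $X=1+2^{n+2}\Z_2$ for some $n\ge0$, and $L$ is of the \emph{second kind}. In this case, the inertia group has order $2^{n+1}$ and is noncyclic for $n\ge1$.

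Let $T_n(i,\chi)$ consist of the integers $t$ such that
\begin{equation}\label{Ttwo}
i\le t<\min(2i,\ i+2^n)\qquad\text{and}\qquad t-2^{\ord_2(t)+1}<i,
\end{equation}
together with $2^{n+1}$ if $\chi=1$ and $i\le2^n$.

\begin{theorem}\label{two}
Any choice of one primitive element of each level in the following set $T$ is a minimal generating set of $U_i^\chi$.
\begin{enumerate}
\item[a.] If $L$ is of the first kind, then $T=T_n(i,\chi)$. This set has cardinality
$$\min\bigl(n+1,\ \lceil\log_2(4i/3)\rceil\bigr)+[\chi=1\text{ and }i\le2^n].$$
\item[b.] If $L$ is of the second kind, set $i'=\lfloor i/2\rfloor+1+[i=1\text{ and }\chi=1]$. Then $T$ consists of the $2t-1$ for $t\in T_n(i',\chi)$, together with $i$ if $i$ is even or if $i=1$ and $\chi=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
In part a, we have $u_j=j+2$, $b_j=2^{j+1}$, and $\epsilon=1$. Formula \eqref{cdef} gives $c=1$ if $n=0$ and $c=0$ otherwise. So the last two terms of \eqref{formula} always sum to $[\chi=1\text{ and }i\le e]$.

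The weight $t=\mu+2^{j+1}$ of a label of positive index has $\ord_2t=j$. As in Theorem \ref{odd}, it satisfies \eqref{Ttwo} exactly when the label is initial in $\Sigma$. The free integers are the powers of $2$ and the multiples of $e$, and they form the orbit of $1$ under $t\mapsto t'=\min(2t,t+e)$. Only the least of them that is at least $i$ satisfies \eqref{Ttwo}. Thus $|T|=d(i,\chi)$. By \eqref{power}, squaring takes an element of $U_i^\chi$ of level $t$ to one of level $t'$, unless $t=e$ and $\chi=1$, in which case $t'\in T$. This proves \eqref{crit}.

For the cardinality, note that for each $j\ge0$, the interval $[i,i+2^{j+1})$ contains exactly one $t_j$ with $\ord_2t_j=j$. If $i>e$, the solutions of \eqref{Ttwo} are $t_0,\dots,t_{n-1}$ and one multiple of $e$. If $2^m<i\le2^{m+1}\le e$, they are the $t_j$ less than $2i$. These are the $t_j$ for $j<m$, the number $t_{m+1}=2^{m+1}$, and also $t_m=3\cdot2^m$ if $i>3\cdot2^{m-1}$. If $i=1$, the only solution is $1$. The formula follows.

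In part b, let $\iota$ be the image of $-1$ in the inertia group. Its fixed field $L^+$ is of the first kind, with ramification index $2^n$. The quadratic extension $L/L^+$ has jump $1$ and Herbrand function $a\mapsto2a-1$ for $a\ge1$. We apply Section \ref{coinv} to this extension, so that now $Q=U_i/U_i^{\iota-1}$.

By \eqref{norm}, we have $(NU_i)^\chi=U_{i'}(L^+)^\chi$. The set $\Sigma$ is $\{(i-1,0)\}$ if $i$ is even or $i=1$, and is empty otherwise. By Lemma \ref{graded}, $H^\chi$ maps isomorphically onto $(\gr^i)^\chi$ if $i$ is even or if $i=1$ and $\chi=1$. In these cases, we obtain an isomorphism of $G$-modules
$$Q^\chi\xrightarrow{\ \sim\ }(\gr^i)^\chi\oplus U_{i'}(L^+)^\chi.$$
In all other cases, $H^\chi=0$ and the norm gives $Q^\chi\cong U_{i'}(L^+)^\chi$.

For $t\ge i'$, a primitive element of level $2t-1$ has primitive norm of level $t$. When the summand $(\gr^i)^\chi$ is present, we have $2t-1>i$, so this element projects to zero in it, while a primitive element of level $i$ projects to a generator. The result now follows from part a for $L^+$ and Nakayama's lemma.
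\end{proof}

\begin{example}
For $L={\bf Q}_2(\mu_8)$, we have $n=1$ and $T_1(2,1)=\{2,3,4\}$. So $U_1$ requires four generators, and any four units of levels $1$, $3$, $5$, and $7$ generate it.
\end{example}

\begin{thebibliography}{Sen}
\bibitem[B]{B} Z. I. Borevich, The multiplicative group of cyclic $p$-extensions of a local field, \emph{Trudy Mat. Inst. Steklov.} {\bf 80} (1965), 16--29.
\bibitem[BG]{BG} Z. I. Borevich and E. L. Gerlovin, Structure of the group of principal units in a cyclic $p$-extension of a local field, \emph{Zap. Nauchn. Sem. LOMI} {\bf 57} (1976), 51--63.
\bibitem[G]{G} C. Greither, On Chinburg's second conjecture for abelian fields, \emph{J. reine angew. Math.} {\bf 479} (1996), 1--37.
\bibitem[Sen]{Sen} S. Sen, On automorphisms of local fields, \emph{Ann. of Math.} {\bf 90} (1969), 33--46.
\bibitem[Se]{Se} J.-P. Serre, \emph{Local Fields}, Graduate Texts in Mathematics {\bf 67}, Springer, 1979.
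\bibitem[Sh]{Sh} R. Sharifi, Galois module structure of local unit groups, \emph{Algebra Number Theory} {\bf 7} (2013), 157--191; arXiv:1108.3328.
\bibitem[W]{W} J.-P. Wintenberger, Le corps des normes de certaines extensions infinies de corps locaux; applications, \emph{Ann. Sci. \'Ecole Norm. Sup.} {\bf 16} (1983), 59--89.
\end{thebibliography}

\end{document}
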